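# A short proof of the converse theorems for nonlinear stabilization over noisy channels

Claude

*Autonomous unpublished manuscript*

## Abstract

Yüksel proved that a stochastic nonlinear system can be stabilized over a noisy channel only if the channel capacity is at least the rate at which the system expands volume. We derive all five forms of this converse from one inequality, whose proof uses one change of variables, Jensen's inequality and the chain rule for discrete entropy. The argument covers every dimension and channels with memory and feedback. It also removes several hypotheses, gives the sharp constant in Yüksel's probability bound, and proves an integral bound conjectured by Kawan and Yüksel.

## 1. Setting and statement

We use the model of [1]. Logarithms are to base 2, $H$ is discrete entropy and $h$ is differential entropy.

**System.** The state $x_t\in\mathbb R^N$ evolves by
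$$x_{t+1}=f(x_t,w_t)+Bu_t .$$
The function $f$ is Borel, and each $f(\cdot,w)$ is injective and $C^1$. The noise $W=(w_t)_{t\ge0}$ is i.i.d. with law $\nu$. The initial state $x_0$ is independent of $W$ and has a density $p$. Put $V=(x_0,W)$, and let $\pi_t$ be the law of $x_t$.

**Channel.** The inputs $q_t$ and outputs $y_t$ lie in finite alphabets. A *policy* consists of measurable maps
$$q_t=\gamma^e_t(x_{\le t},y_{<t}),\qquad u_t=\gamma_t(y_{\le t}).$$
The directed information carried by the channel, and its rate, are
$$I_T=\sum_{t<T} I(q_{\le t};y_t\mid y_{<t}),\qquad R=\limsup_{T\to\infty}\frac{I_T}{T}.$$
The channel is of *Class A* [1, Definition 1.1], which means:

- **(A1)** Given $(q_{\le t},y_{<t})$, the output $y_t$ is drawn from the channel's transition kernel independently of $V$.
- **(A2)** The feedback capacity is $C=\lim_T \frac1T\max I_T$, where the maximum is over all input kernels $P(q_t\mid q_{<t},y_{<t})$.

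Every policy induces such input kernels, so $R\le C$. This is our only use of (A2).

**Volume expansion.** Put
$$\ell(x,w)=\log|\det D_xf(x,w)|,\qquad L=\inf\ell,\qquad S_T=\sum_{t<T}\ell(x_t,w_t).$$
By (A1) and causality, the conditional law of $y_{<t}$ given $V$ depends only on $(x_0,w_{<t})$. Hence $x_t$ is independent of $w_t$, and
$$\lambda_T:=\frac1T\sum_{t<T}\iint \ell(x,w)\,\nu(dw)\,\pi_t(dx)=\frac{E S_T}{T}.$$

**Theorem.** *The following hold under every policy.*

**(a)** *Let $h(x_0)$ be finite. If $\liminf_T h(x_T)/T\le0$, then $R\ge\liminf_T\lambda_T$. If $\limsup_T h(x_T)/T\le0$, then $R\ge\limsup_T\lambda_T$.*

**(b)** *Let $L>0$, and let $b(T)>0$ satisfy $\log b(T)=o(T)$. Then*
$$\limsup_{T\to\infty}P\big(|x_T|\le b(T)\big)\le \frac RL .$$

**(c)** *Let $L>-\infty$. Suppose there is a probability measure $Q$ such that*
$$\frac1T\sum_{t<T}\pi_t(D)\to Q(D)\quad\text{for every Borel set }D. \tag{1}$$
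*This holds in particular when $(x_t)$ is asymptotically mean stationary (AMS). Then*
$$R\ \ge\ \iint\ell(x,w)\,\nu(dw)\,Q(dx)\ \ge\ L. \tag{2}$$

*In each statement, $R$ may be replaced by the capacity $C$.*

As in [1], part (a) presupposes that $h(x_T)$ and $\lambda_T$ are defined. They may be infinite.

## 2. Previous results and what is new

**Yüksel's converse.** The central result of [1] appears in five forms. All five assume finite $h(x_0)$, and all but Theorem 2.2 assume that $\ell$ is bounded. Write $M=\sup\ell$.

| Result in [1] | Content | Follows from |
|---|---|---|
| Theorem 2.1 | Part (a), with $C$ in place of $R$ | (a) |
| Theorem 2.2 (Bode formula) | The second assertion of (a) | (a) |
| Theorem 3.1 | For additive noise and $C<L$, the upper limit in (b) is at most $1-(L-C)/M$ | (b) |
| Theorem 3.2 | For additive noise, AMS implies $C\ge L$ | (c) |
| Theorem 4.2 | For a stationary policy and a memoryless channel, positive Harris recurrence and $\limsup h(x_T)/T\le0$ imply (2) with $C$ in place of $R$ | (c) |

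The proofs in [1] use three separate telescoping computations with conditional differential entropies. The proof of Theorem 3.1, which builds on Matveev's linear argument [4], needs several further steps. It conditions on the noise path and on a bound for $x_0$, and shows that this conditioning preserves capacity. It then runs a second entropy recursion conditioned on the event $|x_T|>b(T)$, and finally removes the conditioning.

**Later proofs.** Kawan and Yüksel [2, Theorem V.1] gave a more direct proof of Theorem 3.2 for noiseless channels and bounded $p$. They introduce a stabilization entropy, count spanning sets of controls, and sort trajectories by their times of visit to a set $D$ of finite volume. For additive noise and $\ell\ge0$, they obtain $C\ge Q(D)\inf_D\ell$. In a remark after that theorem, they suggest the conjecture that AMS implies $C\ge\int\ell\,dQ$. Their result for noisy channels concerns scalar systems, and uses a strong converse and optimal transport.

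Garcia, Kawan and Yüksel [3, Theorems 4.1 and 4.2] proved the integral bound on $C$ when the asymptotic mean is ergodic and $p$ is bounded. They cover noiseless channels in any dimension, and memoryless channels for scalar systems under further hypotheses. Their proof adds partitions of the state and noise spaces and the pointwise ergodic theorem. Neither [2] nor [3] covers the full class of channels and systems in [1].

**What is new.** The main contribution is a single short proof of all five statements. It uses no conditional differential entropy, spanning sets or coding theorem. It also gives more:

- No upper bound on $\ell$ is needed, and (b) and (c) allow any initial density.
- The constant $1-(L-C)/M$ improves to $C/L$, which is attained (Section 5).
- Part (c) proves the conjecture of [2] for all Class A channels, and contains both theorems of [3]. To my knowledge it was not previously known without ergodicity.

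The paper [1] also contains a transience result for finite-memory coders (Theorem 4.1) and a stabilizing construction (Theorem 5.1). These are separate from the converse and are not treated here.

**Credit for the ingredients.** Step 1 below is the volume-growth idea of [2, 5]. Step 2 is the elementary half of the Donsker–Varadhan formula [6]. Used with uniform densities, it is a close relative of the continuum Fano inequality [7, 8]. Step 3 is Massey's bound [9]. All three steps are proved below.

## 3. The inequality

**Lemma.** *For every $T\ge1$ and every probability density $g$ on $\mathbb R^N$,*
$$E\log(1+Z)\le I_T+1,\qquad\text{where}\quad Z=\frac{g(x_T)\,2^{S_T}}{p(x_0)}. \tag{3}$$

The idea is that $Z$ has mean at most 1 under any fixed control sequence, and letting the controls depend on $V$ costs at most the information transmitted. Adding 1 to $Z$ makes the logarithm nonnegative, so unwanted events can later be discarded without any estimate.

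**Proof.** Write $Y=y_{<T}$, which takes finitely many values. Note that $0<p(x_0)<\infty$ almost surely.

*Step 1: change of variables.* Fix an output word $a=(a_0,\dots,a_{T-1})$. Let $\varphi_{a,W}$ map the initial state to the state at time $T$ when the noise is $W$ and the controls are the fixed vectors $\gamma_t(a_{\le t})$. This map is a composition of injective $C^1$ maps. Define
$$Z_a=\frac{g(\varphi_{a,W}(x_0))\,|\det D\varphi_{a,W}(x_0)|}{p(x_0)} .$$
Each $Z_a$ is a function of $V$, and the chain rule gives $Z=Z_Y$. Since $x_0$ has density $p$ and is independent of $W$,
$$E Z_a\le E\int_{\mathbb R^N} g(\varphi_{a,W}(x))\,|\det D\varphi_{a,W}(x)|\,dx=E\int_{\varphi_{a,W}(\mathbb R^N)}g(z)\,dz\le1 .$$
The equality is the change-of-variables formula. It holds for every injective $C^1$ map, even if the Jacobian vanishes somewhere [10, Theorem 7.26].

*Step 2: Jensen's inequality.* Let $r(a)=P(Y=a)$ and $r(a\mid V)=P(Y=a\mid V)$. Conditioning on $V$ and using Step 1,
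$$E\left[(1+Z)\frac{r(Y)}{r(Y\mid V)}\right]=\sum_a r(a)\,E\big[(1+Z_a)\mathbf 1_{\{r(a\mid V)>0\}}\big]\le2 .$$
The variable $\log\big(r(Y\mid V)/r(Y)\big)$ is integrable, with mean $H(Y)-H(Y\mid V)$. Jensen's inequality for the logarithm therefore gives
$$E\log(1+Z)\le 1+H(Y)-H(Y\mid V).$$

*Step 3: the channel.* Conditioning reduces entropy, so by (A1),
$$H(y_t\mid y_{<t},V)\ge H(y_t\mid y_{<t},q_{\le t},V)=H(y_t\mid y_{<t},q_{\le t}).$$
By the chain rule for entropy,
$$H(Y)-H(Y\mid V)\le\sum_{t<T}\big[H(y_t\mid y_{<t})-H(y_t\mid y_{<t},q_{\le t})\big]=I_T. \qquad\blacksquare$$

## 4. Proof of the theorem

**Part (a).** Take $g$ to be the density of $x_T$. Since $\log Z\le\log(1+Z)$, almost surely
$$S_T\le\log(1+Z)-\log g(x_T)+\log p(x_0).$$
Taking expectations and using (3),
$$\lambda_T\le\frac{I_T+1+h(x_T)-h(x_0)}{T}.$$
For the first assertion, let $T\to\infty$ along a subsequence on which $h(x_T)/T$ tends to its lower limit. For the second, take upper limits.

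**An estimate for (b) and (c).** In both parts $L>-\infty$, so $S_T$ is bounded below. Let $\log b(T)=o(T)$, and take $g$ uniform on the ball $\{|x|\le b(T)\}$. The volume $v_T$ of this ball satisfies $\log v_T=o(T)$. Put
$$G_T=\{|x_T|\le b(T),\ p(x_0)\le T\}.$$
Since $P(p(x_0)>T)\to0$,
$$P(G_T)=P\big(|x_T|\le b(T)\big)-o(1). \tag{4}$$
On $G_T$ we have $2^{S_T}\le Tv_TZ$. Since $\log(1+Z)\ge0$ also off $G_T$, almost surely
$$S_T\mathbf 1_{G_T}\le\log(1+Z)+|\log(Tv_T)| .$$
Thus (3) gives
$$E\big[S_T\mathbf 1_{G_T}\big]\le I_T+o(T). \tag{5}$$

**Part (b).** Since $S_T\ge LT$, inequality (5) gives $L\,P(G_T)\le I_T/T+o(1)$. Now apply (4).

**Part (c).** Take $b(T)=T$. The upper limit of a sequence is at least the limit of its averages. So for every $\rho>0$, (1) gives
$$\limsup_T P(|x_T|\le T)\ge\limsup_T P(|x_T|\le\rho)\ge Q(\{|x|\le\rho\}).$$
Letting $\rho\to\infty$ and using (4), we find a subsequence along which $P(G_T)\to1$.

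For $k>0$, the function $\ell_k=\min(\ell,k)$ is bounded, and
$$\sum_{t<T}\ell_k(x_t,w_t)\le S_T\mathbf 1_{G_T}+kT\,\mathbf 1_{G_T^c}.$$
Taking expectations and using (5),
$$\frac1T\sum_{t<T}\iint\ell_k\,d\nu\,d\pi_t\le\frac{I_T}{T}+k\,P(G_T^c)+o(1).$$
Convergence in (1) extends to bounded Borel functions, because they are uniform limits of simple functions. Passing to the limit along the subsequence therefore gives $\iint\ell_k\,d\nu\,dQ\le R$. Monotone convergence as $k\to\infty$ proves (2). $\blacksquare$

## 5. The original statements, and sharpness

**Theorems 2.1 and 2.2 of [1]** follow from (a), since $R\le C$. The additional conclusion $C\ge L$ in Theorem 2.1 holds because $\lambda_T\ge L$.

**Theorem 3.1 of [1].** Additive noise is the case $f(x,w)=f(x)+w$. If $C<L$, then $0<L\le M$, and (b) gives the bound
$$\frac CL=1-\frac{L-C}{L}\le1-\frac{L-C}{M}.$$
The last inequality is strict whenever $M>L$.

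**Theorem 3.2 of [1] and the conjecture of [2].** AMS means that the averages of the laws of the shifted processes $(x_{t+s})_{s\ge0}$ converge on every event to a probability measure. Restricting to events that depend on the first coordinate gives (1), so (c) applies.

**Theorem 4.2 of [1].** Here the channel is memoryless, and the policy has a memory $m_t$ with values in a countable set:
$$q_t=\gamma^e(x_t,m_t),\qquad u_t=\gamma^d(m_t,y_t),\qquad m_{t+1}=\eta(m_t,y_t).$$
The Markov chain $(x_t,m_t)$ is assumed positive Harris recurrent, with invariant law $\pi$.

If $m_0$ is random, condition on one of its values of positive probability. The transition kernel is unchanged, $x_0$ still has a density, and the policy now has the form in Section 1.

For a positive Harris recurrent chain with any initial law, time averages of a bounded measurable function converge almost surely to its $\pi$-integral [11, Theorem 17.0.1]. Taking expectations gives (1), with $Q$ the state marginal of $\pi$. Part (c) gives the required bound, without the entropy-growth hypothesis of [1].

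**The constant $C/L$ is attained.** Consider the noise-free scalar system $x_{t+1}=f(x_t)+u_t$, with $x_0$ uniform on $[0,1)$. Let $f$ be any $C^1$ map with $f'\ge2$ and $f(x)=2x$ on $[0,1]$. Then $L=1$, while $M\ge1$ can be arbitrary.

The channel has binary inputs and tosses one independent coin at the start. With probability $\theta\in(0,1)$ it is noiseless forever. Otherwise it outputs an erasure symbol forever. This channel satisfies (A1). Since $y_0$ reveals the coin,
$$I_T=H(Y)-H(\text{coin})=H(Y\mid\text{coin})\le\theta T,$$
with equality for independent fair inputs. So the capacity, as defined by the formula in (A2), is $C=\theta$.

Use the policy $q_t=\mathbf 1_{\{x_t\ge1/2\}}$ and $u_t=-\mathbf 1_{\{y_t=1\}}$. When the channel is noiseless, the state stays in $[0,1)$. Hence $P(|x_T|\le1)\ge\theta=C/L$ for every $T$, and equality holds in (b).

## References

1. S. Yüksel, Stationary and ergodic properties of stochastic nonlinear systems controlled over communication channels, *SIAM J. Control Optim.* 54 (2016). arXiv:1506.04013.
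2. C. Kawan and S. Yüksel, Invariance properties of controlled stochastic nonlinear systems under information constraints, *IEEE Trans. Automat. Control* 66 (2021), 4514–4529. arXiv:1901.02825.
3. N. Garcia, C. Kawan and S. Yüksel, Ergodicity conditions for controlled stochastic nonlinear systems under information constraints: a volume growth approach, *SIAM J. Control Optim.* 59 (2021). arXiv:1912.06351.
4. A. S. Matveev, State estimation via limited capacity noisy communication channels, *Math. Control Signals Systems* 20 (2008).
5. F. Colonius and C. Kawan, Invariance entropy for control systems, *SIAM J. Control Optim.* 48 (2009).
6. M. D. Donsker and S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I, *Comm. Pure Appl. Math.* 28 (1975).
7. J. C. Duchi and M. J. Wainwright, Distance-based and continuum Fano inequalities with applications to statistical estimation. arXiv:1311.2669.
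8. G. Braun and S. Pokutta, An information diffusion Fano inequality. arXiv:1504.05492.
9. J. L. Massey, Causality, feedback and directed information, *Proc. Int. Symp. Information Theory and Its Applications* (1990).
10. W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw-Hill, 1987.
11. S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, Springer, 1993.

Theorem numbers for [1]–[3] refer to the arXiv versions.
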